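# A half-page proof of Bernstein's theorem on Hadamard products of linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein proved that the algebraic matroid of the Hadamard product of two linear spaces is induced by $r_1+r_2-1$, where $r_1,r_2$ are the rank functions of the factors. His proof uses tropical geometry. A later proof by Antolini, Dewar and Tanigawa uses Lovász's theorem on geometric Dilworth truncation. We prove the theorem directly from the definition of algebraic dependence. The gradient of a least-degree relation defines a nondegenerate bilinear form. After projecting and rescaling the two spaces, one Taylor coefficient shows that their intersection is orthogonal to their sum. Counting dimensions finishes the proof.

## 1. The theorem and its known proofs

Vectors are multiplied coordinatewise, and $\mathbf 1$ is the all-ones vector. Let $L_1,L_2\subseteq\mathbb C^m$ be linear spaces. Their *Hadamard product* $L_1*L_2$ is the Zariski closure of $\{xy:x\in L_1,\ y\in L_2\}$. For $I\subseteq[m]$, let $r_i(I)$ be the dimension of the projection of $L_i$ to $\mathbb C^I$.

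Call a nonzero polynomial $f\in\mathbb C[z_1,\dots,z_m]$ a *relation* if $f(xy)=0$ for all $x\in L_1$ and $y\in L_2$. By definition, $F\subseteq[m]$ is *dependent* in the algebraic matroid of $L_1*L_2$ if some relation involves only variables $z_e$ with $e\in F$.

**Theorem 1** (Bernstein [2]; Theorem 1.1 of [1]). *Suppose that neither $L_1$ nor $L_2$ lies in a coordinate hyperplane. Then the algebraic matroid of $L_1*L_2$ is the matroid induced by $r_1+r_2-1$. That is, $F\subseteq[m]$ is dependent if and only if it has a nonempty subset $I$ with*
$$r_1(I)+r_2(I)\le |I|.$$

As Bernstein showed, the case of two graphic matroids gives the Geiringer–Laman theorem on generic rigidity in the plane [7, 10].

### Previous proofs

I know of two proofs of Theorem 1.

* **Bernstein [2]** uses three results from tropical geometry: tropicalisation preserves algebraic matroids, turns Hadamard products into Minkowski sums, and turns linear spaces into Bergman fans. He then analyses pairs of flags of flats combinatorially.

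* **Antolini, Dewar and Tanigawa [1]** follow the method of Lovász and Yemini [9]. They represent the matroid by a generic Jacobian and identify its rows with a generic hyperplane section of a subspace arrangement. They then apply Lovász's theorem [8] that such a section represents the Dilworth truncation. That theorem carries the difficulty. The appendix of [1] proves it by decomposing the arrangement into connected pieces, perturbing the hyperplane, and inductively merging subspaces. Another proof of it is in [11].

Draisma, Eggleston, Pendavingh, Rau and Yuen [5] proved a closely related formula for the dimension of the amoeba of a linear space. By [1], it corresponds to the case $L_2=\overline{L_1}$. They use the tangent space to the manifold of matrices of fixed rank to show that a certain space is closed under coordinatewise multiplication by another. They then split the ground set and use induction.

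### What is new

The contribution is the proof in Section 2. It needs no tropical geometry, Dilworth truncation, submodularity or induction. It also avoids the Jacobian criterion and all arguments about generic rank. Beyond expanding a polynomial, it uses three textbook facts:

1. More than $n$ polynomials in $n$ variables are algebraically dependent.
2. A product of nonzero complex polynomials is nonzero at some point.
3. For a nondegenerate bilinear form on $\mathbb C^n$, every subspace $W$ satisfies $\dim W+\dim W^\perp=n$.

The key step is that the intersection of the two spaces is orthogonal to their sum, for a diagonal form read off from a relation.

Some ingredients have precedents. Differentiating a relation of least degree is the classical device behind the Jacobian criterion. Rescaling a point to $\mathbf 1$ and using second-order information there appears in [5], and our orthogonality is a relative of the closure property in [5, Proposition 2.2.3]. The vector $\omega$ below plays the role of an equilibrium stress in rigidity theory (compare [4]).

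Section 3 contains complements, none of which is needed for Theorem 1.

## 2. Proof of Theorem 1

In each direction, once $I$ is specified, $A$ and $B$ denote the projections of $L_1$ and $L_2$ to $\mathbb C^I$. Thus $\dim A=r_1(I)$ and $\dim B=r_2(I)$, and neither space lies in a coordinate hyperplane.

**If.** Suppose that $\emptyset\ne I\subseteq F$ and $\dim A+\dim B\le|I|$. Fix $e\in I$. The pairs $(x,y)\in A\times B$ with $x_e=1$ form an affine space of dimension less than $|I|$. So some nonzero polynomial $f$ on $\mathbb C^I$ satisfies $f(xy)=0$ for all these pairs. Since $xy=(x/x_e)(x_ey)$, we have $f(xy)=0$ whenever $x_e\neq0$, and by continuity on all of $A\times B$. Hence $F$ is dependent.

**Only if.** Among the relations involving only variables indexed by $F$, choose $f$ of least degree. Let $I\subseteq F$ index the variables that occur in $f$. It is nonempty, because a nonzero constant is not a relation.

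For $e\in I$, the derivative $\partial_ef$ is nonzero and has smaller degree than $f$, so it is not a relation. We can therefore fix $(x,y)\in A\times B$ with
$$\prod_{e\in I}x_e\,y_e\,(\partial_ef)(xy)\neq0 .$$
Replace $A$, $B$ and $f(z)$ by $x^{-1}A$, $y^{-1}B$ and $f(xyz)$. The dimensions are unchanged, and $f$ still vanishes on every product of a vector in $A$ with a vector in $B$. Moreover, now $\mathbf 1\in A\cap B$ and $\omega_e:=(\partial_ef)(\mathbf 1)\ne0$ for all $e\in I$. So the bilinear form
$$\langle v,w\rangle=\sum_{e\in I}\omega_ev_ew_e$$
on $\mathbb C^I$ is nondegenerate.

Let $u\in A\cap B$, $a\in A$ and $b\in B$. For all $s,t\in\mathbb C$, the polynomial $f$ vanishes at
$$(\mathbf 1+tu+sa)(\mathbf 1-tu-sb)=\mathbf 1+s(a-b)-st\,u(a+b)-t^2u^2-s^2ab. \tag{1}$$
Substitute (1) into the Taylor expansion of $f$ at $\mathbf 1$ and take the coefficient of $st$. No product of two or more of the monomials $s,\ st,\ t^2,\ s^2$ equals $st$, so only the linear term of the expansion contributes. This gives
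$$\langle u,a+b\rangle=0 .$$
Thus $A\cap B$ is orthogonal to $A+B$, and
$$r_1(I)+r_2(I)=\dim A+\dim B=\dim(A\cap B)+\dim(A+B)\le|I|. \qquad\blacksquare$$

## 3. Complements

### 3.1 The rank formula

Put $g=r_1+r_2-1$. Passing from independent sets to ranks is a standard step due to Edmonds [6]. We include it for completeness.

**Corollary 2.** *Under the hypothesis of Theorem 1, the rank of a nonempty set $F$ in the algebraic matroid of $L_1*L_2$ is the minimum of $\sum_i g(P_i)$ over all partitions $\{P_i\}$ of $F$ into nonempty sets.*

*Proof.* The function $g$ is monotone and submodular, and equals $1$ on singletons. Let $J$ be a maximal independent subset of $F$. By Theorem 1, every partition satisfies $|J|=\sum_i|J\cap P_i|\le\sum_i g(P_i)$.

Call a nonempty set $I\subseteq J$ *tight* if $g(I)=|I|$. Singletons are tight. If tight sets $I$ and $I'$ meet, their union is tight, because
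$$g(I\cup I')\le g(I)+g(I')-g(I\cap I')\le|I\cup I'|.$$
So the maximal tight sets $J_1,\dots,J_k$ partition $J$.

For $e\in F\setminus J$, Theorem 1 applied to $J\cup\{e\}$ gives $I\subseteq J$ with $g(I\cup\{e\})\le|I|$. This $I$ is nonempty, so
$$|I|\le g(I)\le g(I\cup\{e\})\le|I|.$$
Hence $I$ is tight and spans $e$ in both linear matroids. Assign $e$ to the part $J_i$ containing $I$. Doing this for every $e$ gives a partition $\{P_i\}$ of $F$ with $g(P_i)=g(J_i)=|J_i|$. ∎

### 3.2 Amoebas

Let $V\subseteq\mathbb C^m$ be a linear space not contained in a coordinate hyperplane, with rank function $r$. Its amoeba $\mathcal A(V)$ is the image of $V\cap(\mathbb C^*)^m$ under $x\mapsto(\log|x_e|)_e$.

**Corollary 3** (Draisma et al. [5]). *The dimension of $\mathcal A(V)$ is the minimum of $\sum_i(2r(P_i)-1)$ over all partitions $\{P_i\}$ of $[m]$ into nonempty sets.*

*Proof.* As in [1], we reduce to $V*\overline V$, where the bar denotes complex conjugation. The amoeba is the image of the semialgebraic set
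$$S=\{x\bar x:x\in V\cap(\mathbb C^*)^m\}$$
under the diffeomorphism $\frac12\log:\mathbb R_{>0}^m\to\mathbb R^m$.

If a polynomial $f$ vanishes on $S$, then $f(x\bar x)=0$ on all of $V$ by continuity. A polynomial $Q(p,q)$ with $Q(p,\bar p)=0$ for all complex vectors $p$ is zero. So $f(xy)=0$ for all $x\in V$ and $y\in\overline V$. Thus the Zariski closure of $S$ is $V*\overline V$.

A semialgebraic set has the same dimension as its Zariski closure [3, §2.8], so $\dim_{\mathbb R}\mathcal A(V)=\dim_{\mathbb C}(V*\overline V)$. Now apply Corollary 2 with $r_1=r_2=r$ and $F=[m]$. ∎

### 3.3 Positive characteristic

The proof of Theorem 1 works over every algebraically closed field $K$, with continuity read in the Zariski topology. In characteristic $p>0$, the "only if" part needs one change: put $I=\{e\in F:\partial_ef\neq0\}$. This set is nonempty, since otherwise $f$ would be the $p$-th power of a relation of smaller degree.

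Choose $x\in L_1$ and $y\in L_2$ with no zero coordinate and with $(\partial_ef)(xy)\ne0$ for all $e\in I$. Rescale $L_1$, $L_2$ and $f$ as before, and let $A$ and $B$ be the projections to $K^I$. On the left of (1), lift $u$ and $a$ to $L_1$ in the first factor, and lift $u$ and $b$ to $L_2$ in the second.

The variables outside $I$ occur in $f$ only through their $p$-th powers. The $p$-th power of each coordinate of the lifted product is $1$ modulo $(s^2,t^2)$. So these variables can be set to $1$ when computing the coefficient of $st$, which again gives $\langle u,a+b\rangle=0$. The dimension count is unchanged.

### 3.4 Three or more factors

Bernstein conjectured that the algebraic matroid of $L_1*\dots*L_d$ is induced by $r_1+\dots+r_d-(d-1)$. This was disproved in [1] by examples with $m=56$ and $m=6$. The second of these also refutes a refined version of the conjecture.

For the original conjecture, four coordinates suffice. Take
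$$L_1=L_2=\{(\alpha,\alpha,\beta,\beta):\alpha,\beta\in\mathbb C\},\qquad L_3=\{(\gamma,\delta,\gamma,\delta):\gamma,\delta\in\mathbb C\}.$$
The function $r_1+r_2+r_3-2$ equals $1$ on singletons, is at least $2$ on pairs, and equals $4$ on larger sets. The conjecture therefore predicts that $\{1,2,3,4\}$ is independent. But every product satisfies $z_1z_4=z_2z_3$. Adding factors equal to $\mathbb C\mathbf 1$ gives a counterexample for every $d\ge3$.
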